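\documentclass[12pt]{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fL}{\mathsf{L}}
\newcommand{\hL}{\widehat{\mathsf{L}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\mush}{\mu\mathrm{Sh}}
\newcommand{\muhom}{\mu\mathit{hom}}
\newcommand{\muL}{\mu^{\mathrm{L}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
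\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ssupp}{ss}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{Mirror Symmetry for Conic Bundles via Higgs Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a toric Fano orbifold with superpotential $f$. Fang, Sun and Zhou proved that wrapped microlocal sheaves on the skeleton of the conic bundle $\{xy=f(z)-R\}$ are coherent sheaves on $K_S\setminus\{w=-1\}$. We give a simpler proof. The skeleton is a Legendrian in a cosphere bundle, and its Weinstein thickening is cut out by two equations. By Sato's triangle and Serre duality, a microlocal sheaf on it is a sheaf on $S$ with a $K_S$-valued Higgs field for which $1+w$ is invertible. The proof uses no blow-up, no semi-orthogonal decomposition, and no mirror theorem for the toric boundary of $S$.
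\end{abstract}

\maketitle

\section{Introduction}

We begin with $\PP^1$. Let $Q$ be a circle and let $\Lambda\subset T^*Q$ be the union of the zero section and one cotangent fiber. Then
\[
\Sh_\Lambda(Q)\simeq\QCoh(\PP^1),
\]
and the two microstalks correspond, up to shift, to the fibers at $0$ and $\infty$. The conic bundle $\{xy=z+1/z-R\}$ retracts onto $\Lambda\times S^1$ with its two ends capped by disks. A microlocal sheaf on this space is therefore an object $A\in\QCoh(\PP^1)$ with a monodromy $t\colon A\to A$, trivialized at $0$ and at $\infty$. Let $s$ be a section of $\cO(2)$ with divisor $0+\infty$. To give the two trivializations is to divide $t-1$ by $s$:
\begin{equation}\label{eq:key}
t=1+\varphi\circ s,\qquad \varphi\colon \cO(2)\otimes A\to A.
\end{equation}
The Higgs field $\varphi$ makes $A$ a sheaf on the total space $K_{\PP^1}$, where the fiberwise linear function $w$ defined by $s$ acts as $\varphi\circ s$. Invertibility of $t$ removes the divisor $\{w=-1\}$.

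We show that this computation proves the main theorem of Fang--Sun--Zhou in every dimension, orbifolds included.

\begin{theorem}[{\cite[Thm.~1.2]{FSZ26}}]\label{thm:main}
Let $S$ be a compact toric Fano orbifold whose stacky fan has ray generators $v_1,\dots,v_m$ in a lattice $N\cong\Z^n$. Let $\cX=K_S$, let $w\colon\cX\to\C$ be the toric function of the character $(\vec0,1)$, and put $\cX^\circ=\cX\setminus\{w=-1\}$. For generic $a_1,\dots,a_m,R>0$ put
\[
f=\sum_i a_iz^{v_i},\qquad \cY=\{xy=f(z)-R\}\subset\C^2\times\Hom(N,\C^*).
\]
Then $\cY$ strongly deformation retracts onto its RSTZ skeleton $\fL$, and $\fL$ is the core of a polarized Weinstein manifold $U$ for which
\[
\Coh(\cX^\circ)\simeq\mush^w_\fL(\fL).
\]
\end{theorem}

This mirror pair comes from the SYZ construction of Abouzaid--Auroux--Katzarkov \cite{AAK16}. Seidel \cite{Sei10} treated sheaves supported on the zero section when $S$ is a toric del Pezzo surface, and Gross--Matessi \cite{GM18} studied the mirrors of line bundles.

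The proof in \cite{FSZ26} builds $U$ by gluing two sectors and interpolating their polarizations. It then matches two pushout squares. On the A-side, the corners and arrows are computed by the Gammage--Shende mirror theorem for the toric boundary $\partial S$ \cite{GS22}. On the B-side, $\cX^\circ$ is an open subset of a blow-up with singular center. The pushout property is extracted from a semi-orthogonal decomposition of the blow-up, extending \cite{GL22}, and carried to orbifolds by \'etale descent.

We keep the two-set cover of $\fL$ from \cite{FSZ26}, but compute a limit of large categories, whose objects can be written down. There are three steps.
\begin{enumerate}
\item If $\Lambda\subset T^*Q$ is the FLTZ skeleton of $S$, then $\fL$ is the boundary at infinity of $\Lambda\times T^*_0\R^2$. We construct $U$ inside the cosphere bundle, which supplies the polarization.
\item Let $\mu$ be microlocalization from $\Lambda$ to its boundary. The cone of $\muL\mu\to\id$ is tensor product with the anticanonical bundle. This is all that we need to know about the target of $\mu$.
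\item Formula \eqref{eq:key} then identifies microlocal sheaves on $\fL$ with $\QCoh(\cX^\circ)$.
\end{enumerate}
Besides general sheaf theory we quote three toric results, all of which are also used in \cite{FSZ26}: the retraction theorem of \cite{RSTZ14}, the existence of a ribbon for $\partial\Lambda$ \cite{She22}, and the coherent-constructible correspondence for $S$ \cite{Kuw20}.

\begin{rem}
Each step has antecedents. Step (1) is an explicit version of the product of Weinstein pairs \cite{GPS24a}, and reflects Seidel's view of $\cY$ as a fiber of the double suspension of $f$ \cite{Sei10}. The relation between microlocalization and the Serre functor in step (2) is due to Kuo--Li \cite{KL22}; we include the short proof of the case we need. Step (3) uses the spectral correspondence \cite{BNR89}. Monodromies of the form $1+\varphi s$ are familiar from perverse sheaves on a disk and from \cite{BK16}. Double suspensions were related to Calabi--Yau completions, the noncommutative canonical bundles of \cite{Kel11}, in \cite{Li19}.
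\end{rem}

\begin{rem}
As in \cite{FSZ26}, the thickening $U$ is not compared with a Weinstein structure on the affine variety $\cY$.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:conventions} fixes conventions. Section~\ref{sec:A} constructs $\fL$ and $U$ and writes the microlocal category as a fiber product. Section~\ref{sec:B} describes such fiber products by Higgs fields. Section~\ref{sec:equivalence} computes $\muL\mu$ and proves Theorem~\ref{thm:main}.

\section{Categorical conventions}\label{sec:conventions}

Categories of sheaves are $\C$-linear stable $\infty$-categories, and functors are derived. We write $\Hom$ for the complex of morphisms and $\Map$ for its underlying space. The category $\cC^{S^1}=\Fun(S^1,\cC)$ consists of objects of $\cC$ with an automorphism. As in \cite{NS20,KL22}, we use the theory of \cite{KS90} for unbounded complexes. A dot, as in $\dot T^*M$, means that the zero section is removed.

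\begin{defi}[{\cite{Nad16,NS20}}]
For a real analytic manifold $M$, let $\mush$ be the conic sheaf of categories on $T^*M$ associated with
\[
\Omega\longmapsto\Sh(M)/\{A:\ssupp(A)\cap\Omega=\emptyset\}.
\]
For a closed conic subanalytic Lagrangian $\Lambda$, the objects microsupported in $\Lambda$ form a subsheaf $\mush_\Lambda$, which we view as a sheaf on $\Lambda$. Off the zero section these sheaves descend to the cosphere bundle $S^*M$. A superscript $w$ denotes compact objects.
\end{defi}

The stalks of $\mush$ are the localized categories of \cite[\S6.1]{KS90}, and its sheaf of morphisms is $\muhom$ \cite[Thm.~6.1.2]{KS90}. The restriction functors of $\mush_\Lambda$ have both adjoints; see \cite[\S2.3]{KL24}. If $\Lambda$ contains the zero section, one of these functors is
\[
\mu\colon\Sh_\Lambda(M)=\mush_\Lambda(\Lambda)\longrightarrow\mush_\Lambda(\dot\Lambda).
\]
Its kernel consists of the locally constant sheaves. We write $\muL$ for its left adjoint.

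\begin{prop}[{Sato's triangle \cite[\S4.3, Prop.~4.4.2]{KS90}}]\label{prop:sato}
Let $A,B\in\Sh_\Lambda(M)$, where $A$ has perfect stalks, and put $A^\vee=\mathcal Hom(A,\C_M)$. There is a fiber sequence, natural in $A$ and $B$,
\[
\Gamma(M,A^\vee\otimes B)\longrightarrow\Hom(A,B)\xrightarrow{\ \mu\ }\Hom(\mu A,\mu B).
\]
\end{prop}

A Liouville domain with Liouville field $Z$ is \emph{Weinstein} if it carries a function $\phi$, constant on the boundary, with $Z\phi\geq\delta(|Z|^2+|d\phi|^2)$ for some $\delta>0$. As for cotangent bundles, Morse--Bott critical loci are allowed. Its \emph{core} is the set of points whose forward orbit never leaves it.

\begin{defi}
A \emph{ribbon} for a compact Legendrian $L\subset S^*M$, possibly singular, is a hypersurface $F\subset S^*M$ on which some contact form restricts to the structure of a Weinstein domain with core $L$.
\end{defi}

The Reeb field is transverse to a ribbon $F$. Projection along it identifies $TF$ with the contact distribution, so the tangent spaces to the fibers of $S^*M\to M$ give a polarization of $F$. The Reeb flow embeds the germ of the contactization of $F$ in $S^*M$ with codimension zero. The microlocal sheaves on the core of a polarized Weinstein manifold are defined by a contact embedding in a cosphere bundle and a thickening in the normal directions \cite{She21,NS20}. Here there are no normal directions, so the resulting sheaf on $L$ is the sheaf $\mush_L$ of $S^*M$; see also \cite[\S7]{GPS24b}.

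On the B-side, $S$ and $\cX^\circ$ are smooth quotients of quasi-projective varieties by affine groups. Hence their categories $\QCoh$ are compactly generated, with compact objects $\Coh$. Moreover, taking integral kernels identifies colimit-preserving $\C$-linear endofunctors of $\QCoh(S)$ with $\QCoh(S\times S)$ \cite[Thm.~1.2, \S3]{BFN10}. We also use Serre duality: $\Hom(A,B)^*\simeq\Hom(B,\omega_S\otimes A)[n]$ for $A,B\in\Coh(S)$; see \cite[App.~B]{BS15} for stacks.

\section{The A-model in a cosphere bundle}\label{sec:A}

Let $\Sigma$ be the fan of $S$; the $v_i$ need not be primitive. Since $S$ is Fano, $\Sigma$ induces a regular star triangulation of $\conv(v_1,\dots,v_m)$ centered at $0$. Put $Q=\Hom(N,S^1)$, so that $T^*Q=Q\times N_\R$ has coordinates $(\theta,p)$. The FLTZ skeleton \cite{FLTZ14} is
\[
\Lambda=\bigcup_{\sigma\in\Sigma}\{\theta:\theta(v_i)=1\text{ for all }v_i\in\sigma\}\times(-\sigma)\subset T^*Q.
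\]
Its boundary at infinity is $\partial\Lambda\subset S^*Q$. With coordinates $(q,\xi)$ on $T^*\R^2$, put
\[
\hL=\Lambda\times T_0^*\R^2=\{(\theta,p;0,\xi):(\theta,p)\in\Lambda\},
\]
and let $\fL\subset S^*(Q\times\R^2)$ be its boundary at infinity. The open subsets $\{\xi\neq0\}$ and $\{p\ne0\}$ of $\fL$ are $\Lambda\times S^1$ and $\partial\Lambda\times\R^2$. These are the two pieces of the skeleton in \cite{FSZ26}.

\subsection{The skeleton $\fL$}

We recall the theorem of Ruddat--Sibilla--Treumann--Zaslow for the cone $K=N_\R\times\R_{\geq0}^2$ and the lattice $\widetilde N=N\oplus\Z e_1\oplus\Z e_2$. Let $\Delta\ni0$ be a lattice polytope generating $K$, with a regular star triangulation centered at $0$. Consider pairs $(\zeta,\psi)$ such that $\zeta$ lies in a simplex not containing $0$, and $\psi\in\Hom(\widetilde N,S^1)$ is trivial on the vertices of the smallest simplex containing $\zeta$. Identify $(\zeta,\psi)$ with $(\zeta,\psi')$ if $\psi$ and $\psi'$ agree on the lattice points of the smallest face of $K$ containing $\zeta$. The compact quotient is the \emph{RSTZ skeleton}.

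\begin{theorem}[{\cite[Thm.~5.19]{RSTZ14}}]\label{thm:rstz}
The RSTZ skeleton embeds as a strong deformation retract in any nondegenerate hypersurface of $(\C^*)^n\times\C^2$ with Newton polytope $\Delta$.
\end{theorem}

Here nondegenerate means that the truncation of the equation to each face of $\Delta$ has smooth zero scheme in the torus.

\begin{prop}\label{prop:skeleton}
The RSTZ skeleton of $\cY$ is homeomorphic to $\fL$ and is a strong deformation retract of $\cY$.
\end{prop}

\begin{proof}
As in \cite{FSZ26}, write the equation as $f(z)-R=u_1^2+u_2^2$. By Bertini's theorem a generic combination of these monomials is nondegenerate. Rescaling $u_j$ normalizes the last two coefficients, so $\cY$ is nondegenerate for generic $(a_i,R)$. The Newton polytope $\conv(v_1,\dots,v_m,2e_1,2e_2)$ generates $K$. It is an iterated pyramid over $\conv(v_i)$ and so inherits a regular star triangulation. Thus Theorem~\ref{thm:rstz} applies.

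For a pair $(\zeta,\psi)$, write $\zeta=\sum c_iv_i+2d_1e_1+2d_2e_2$ in barycentric coordinates. If $d_j>0$ then $\psi(e_j)=\pm1$, and if $d_j=0$ the quotient forgets $\psi(e_j)$. Hence
\[
\theta=\psi|_N,\qquad p=-\sum c_iv_i,\qquad \xi_j=d_j\psi(e_j)
\]
defines a continuous injection of the skeleton into $\hL$. The image is given by $\sum c_i+|\xi_1|+|\xi_2|=1$, so it meets every ray of $\hL$ once. The resulting continuous bijection onto $\fL$ is a homeomorphism by compactness.
\end{proof}

\subsection{A Weinstein neighborhood $U$ of $\fL$}

\begin{theorem}[{\cite[Prop.~16]{She22}}]\label{thm:ribbon}
The Legendrian $\partial\Lambda\subset S^*Q$ has a ribbon.
\end{theorem}

\begin{prop}\label{prop:U}
The Legendrian $\fL\subset S^*(Q\times\R^2)$ has a ribbon.
\end{prop}

\begin{proof}
Let $(F,\lambda_F,Z_F,\phi_F)$ be a ribbon for $\partial\Lambda$ with respect to a contact form $\alpha$, with $\phi_F\geq0$. Write the canonical form of $T^*Q$ as $r\alpha$, where $r\geq0$ is homogeneous of degree one. The Reeb flow gives a conic neighborhood of $\dot\Lambda$,
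\[
W=\R_{>0}\times[-\epsilon,\epsilon]\times F\ni(r,\tau,y),\qquad r\alpha=r(d\tau+\lambda_F),
\]
in which $\dot\Lambda=\{\tau=0,\ y\in\partial\Lambda\}$. After shrinking $F$ and $\epsilon$, these coordinates extend slightly beyond $W$.

\smallskip\noindent\emph{The equations.}
Choose a smooth function $\rho(r)$ which vanishes for $r\leq1$ and has $0<\rho''\leq1$ for $r>1$. Then $0\leq\rho'<r$ for $r>0$. Let $r_0>1$ be the solution of $\rho(r_0)=1$. On $T^*(Q\times\R^2)$, with canonical form $\lambda=r\alpha+\xi\,dq$, put
\[
g=\rho(r)+\tfrac12|\xi|^2,\qquad h=\rho'(r)\tau+\langle q,\xi\rangle,\qquad V=\{g=1,\ h=0\}.
\]
Here $h$ and $V$ are defined over a neighborhood of $\{r\le\frac12\}\cup W$. The level $\{g=1\}$ meets each ray once and transversely, so we identify it with $S^*(Q\times\R^2)$. Then $\fL\subset V$.

The Euler field is $E=r\partial_r+\xi\partial_\xi$. With the convention $\iota_{X_g}d\lambda=dg$, we have
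\[
X_g=-\rho'\partial_\tau-\xi\partial_q,\qquad
X_h=\rho'\partial_r-\rho''\tau\partial_\tau-\frac{\rho'}{r}Z_F+\xi\partial_\xi-q\partial_q.
\]
The function $D=X_hg=-X_gh=\rho'^2+|\xi|^2$ is positive on $V$. So $V$ is a symplectic submanifold, and the Liouville field of $\lambda|_V$ is
\[
Z=E-aX_h+\frac{Eh}{D}X_g,\qquad a=\frac{Eg}{D}=\frac{r\rho'+|\xi|^2}{D}\geq1.
\]
For $r\leq1$ this is $Z=r\partial_r+q\partial_q$. Over $W$, using $h=0$, we get
\begin{equation}\label{eq:flow}
Zr=\frac{(r-\rho')|\xi|^2}{D},\qquad
Z(\tau^2+|q|^2)=2a(\rho''\tau^2+|q|^2),\qquad
\dot y=\frac{a\rho'}{r}Z_F,
\end{equation}
where $\dot y$ is the component of $Z$ along $F$.

\smallskip\noindent\emph{The core.}
Let $B\subset V$ be the union of $\{r\leq\frac12,\ |q|\leq\epsilon\}$ and the set of points over $W$ with $\tau^2+|q|^2\leq\epsilon^2$. It is a compact neighborhood of $\fL$. By the formulas above, the flow $\Phi^t$ of $Z$ preserves $\fL$, and maps $B$ into itself for $t\leq0$.

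Suppose that a forward orbit stays in $B$. If $r=0$ on it, then $q=0$ and it lies in $\fL$. Otherwise $r$ tends to $r_0$, because $|\xi|^2=2(1-\rho)$ makes $Zr$ a function of $r$ which is positive on $(0,r_0)$. The orbit then eventually lies over $W$, with $\rho'$ and $\rho''$ bounded away from zero. By \eqref{eq:flow} it can stay in $B$ only if $\tau=0$, $q=0$, and $y$ lies in the core of $F$. Thus $\bigcap_{t\geq0}\Phi^{-t}(B)=\fL$.

To obtain a smooth boundary, choose $t_0>0$ so that $B'=\Phi^{-t_0}(B)$ lies in the interior of $B$, and choose a smooth $\beta\geq0$ with zero set $B'$. The function $G=\int_0^{t_0}\beta\circ\Phi^{-t}\,dt$ on $B$ has zero set $B'$ and satisfies $ZG=\beta$. For small $c>0$, the set $U_0=\{G\leq c\}$ is therefore a Liouville domain with core $\fL$.

\smallskip\noindent\emph{The Weinstein function.}
Choose a Euclidean norm on $N_\R$ with $|p|\leq r$. Let $\chi(r)$ be smooth and nondecreasing, equal to $0$ near $[0,\frac12]$ and to $1$ on $[1,\infty)$. On $B$ put
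\[
\phi=|q|^2+(1-\chi)|p|^2+\chi\cdot(r+\tau^2+\phi_F).
\]
For $r\leq1$ we have $Z\phi\geq|p|^2+|q|^2$. For $r\geq1$, equation \eqref{eq:flow} writes $Z\phi$ as a sum of three nonnegative terms, which all vanish only when $q=\xi=0$ and $y$ is critical for $\phi_F$. By compactness, it suffices to check the Weinstein inequality near these two loci.

Near $\{p=q=0\}$, the pair $(Z,\phi)$ is the standard one on $T^*(Q\times S^1)$. Near $\{q=\xi=0\}$, the equations of $V$ determine $r$ and $\tau$ from $(q,\xi)$. In the coordinates $(y,q,\xi)$,
\[
\phi=\phi_F(y)+r_0+|q|^2-\frac{|\xi|^2}{2\rho'(r_0)}+(\text{a function of $(q,\xi)$ of order $4$}).
\]
Thus $\phi$ is the sum of $\phi_F$ and a Morse function of $(q,\xi)$. Here $|Z|^2+|d\phi|^2$ is bounded above, and $Z\phi$ is bounded below, by positive multiples of $|Z_F|^2+|d\phi_F|^2+|q|^2+|\xi|^2$. This proves the inequality. Finally, on a collar of $\partial U_0$ with Liouville time $t$, interpolate from $\phi$ to $Ce^t$ with $C$ large. This keeps $Z\phi>0$ and makes $\phi$ constant on the boundary.
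\end{proof}

We let $U$ be the completion of $U_0$, with the polarization that it carries as a ribbon. By Section~\ref{sec:conventions}, its sheaf $\mush_\fL$ is computed in $S^*(Q\times\R^2)$.

\subsection{Descent on $\fL$}

The next lemma is a form of the usual stabilization property of microlocal sheaves; compare \cite{NS20,KL24}.

\begin{lemm}\label{lem:stab}
Let $\pi\colon\hL=\Lambda\times\R^2\to\Lambda$ be the projection. Direct image along $i\colon Q\times\{0\}\hookrightarrow Q\times\R^2$ induces an equivalence $\pi^{-1}\mush_\Lambda\simeq\mush_{\hL}$.
\end{lemm}

\begin{proof}
The morphism exists because $\ssupp(i_*A)=\ssupp(A)\times T^*_0\R^2$. We check that it is an equivalence on the stalk at $(\theta,p;0,\xi)$. It is fully faithful because $\muhom(i_*A,i_*B)$ is the pullback of $\muhom(A,B)$ to $\{q=0\}$ \cite[Prop.~4.4.7]{KS90}. It remains to see that a sheaf microsupported in $\{q=0\}$ near this point is microlocally of the form $i_*A$.

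For $p=0$ this is \cite[Prop.~6.6.1]{KS90}. For $p\neq0$, take local coordinates on $Q$ with $p_1>0$. The constant sheaf on
\[
\{\theta_1'=\theta_1+\langle q,q'\rangle,\quad\theta'_j=\theta_j\text{ for }j>1\}
\]
is the kernel of the partial Legendre transform $p'=p$, $q'=\xi/p_1$, $\xi'=-p_1q$, which is a microlocal equivalence \cite[Thm.~7.2.1]{KS90}. It sends $\{q=0\}$ to $\{\xi'=0\}$ and $i_*A$ to $A\boxtimes\C_{\R^2}$. A sheaf microsupported in $\{\xi'=0\}$ near a point is microlocally of the latter form by \cite[Prop.~6.6.2]{KS90}.
\end{proof}

\begin{prop}\label{prop:descent}
Put $\cC=\Sh_\Lambda(Q)$ and $\cD=\mush_\Lambda(\dot\Lambda)$. Then
\[
\mush_\fL(\fL)\simeq\cC^{S^1}\times_{\cD^{S^1}}\cD,
\]
where $\cC^{S^1}\to\cD^{S^1}$ is induced by $\mu$, and $\cD\to\cD^{S^1}$ equips an object with its identity automorphism.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:stab} and homotopy invariance of pullback sheaves \cite[\S A.2]{Lur17}, we have $\mush_{\hL}(\Omega\times O)\simeq\Fun(O,\mush_\Lambda(\Omega))$ for conic open sets $\Omega\subset\Lambda$ and $O\subset\R^2$, where $O$ stands for its homotopy type. Apply the sheaf property to the cover of $\hL$ minus the zero section by $\Lambda\times(\R^2\setminus0)$ and $\dot\Lambda\times\R^2$.
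\end{proof}

\section{Higgs fields as a pull-back}\label{sec:B}

Let $\cE$ be a line bundle on $S$ with a section $s$. In this section $\cX$ is the total space of $\cE^{-1}$, $w$ is the fiberwise linear function given by $s$, and $\cX^\circ=\{w\neq-1\}$.

\begin{prop}\label{prop:higgs}
Let $\mu$ be an exact functor from $\cC=\QCoh(S)$ to a stable category $\cD$, with left adjoint $\muL$. Suppose that the counit fits into a cofiber sequence of functors
\begin{equation}\label{eq:cone}
\muL\mu\longrightarrow\id\xrightarrow{\ s\ }\cE\otimes(-).
\end{equation}
Then $\QCoh(\cX^\circ)\simeq\cC^{S^1}\times_{\cD^{S^1}}\cD$.
\end{prop}

\begin{proof}
Both sides map to $\cC$, the first by direct image and the second by taking the underlying object. By the Yoneda lemma it suffices to identify the spaces of lifts of a diagram $A\colon I\to\cC$ to the two sides, naturally in $(I,A)$. Below, morphisms are taken in $\Fun(I,\cC)$ and $\Fun(I,\cD)$.

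Since $\cX\to S$ is affine, $\QCoh(\cX)$ is the category of modules in $\cC$ over $\bigoplus_{j\geq0}\cE^{\otimes j}$. Since $\cE$ has rank one, this is the free associative algebra on $\cE$. Module structures on $A$ are algebra maps to the endomorphism algebra of $A$, so they form the space $\Map(\cE\otimes A,A)$ \cite[\S\S4.1.1, 4.7.1]{Lur17}. On the module given by $\varphi\colon\cE\otimes A\to A$, the function $w$ acts by $\varphi\circ s$. The category $\QCoh(\cX^\circ)$ is the full subcategory of $\QCoh(\cX)$ on which $1+w$ acts invertibly. Hence the lifts of $A$ to the left side form the space
\begin{equation}\label{eq:left}
\{\varphi\in\Map(\cE\otimes A,A):1+\varphi\circ s\text{ is invertible}\}.
\end{equation}
By definition, the lifts to the right side form the space
\begin{equation}\label{eq:right}
\{t\in\Map(A,A)\text{ invertible, with a homotopy }\mu(t)\simeq\id_{\mu A}\}.
\end{equation}

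Applying $\Hom(-,A)$ to \eqref{eq:cone} gives a fiber sequence
\[
\Hom(\cE\otimes A,A)\xrightarrow{\ \circ s\ }\Hom(A,A)\xrightarrow{\ \mu\ }\Hom(\mu A,\mu A).
\]
So $\Map(\cE\otimes A,A)$ is the homotopy fiber of $\Map(A,A)\to\Map(\mu A,\mu A)$ over $0$. Adding $\id_A$ identifies it with the fiber over $\id_{\mu A}$, by $t=1+\varphi\circ s$. On the components where $t$ is invertible, this identifies \eqref{eq:left} with \eqref{eq:right}. The fiber sequence and the element $\id_A$ are natural in $(I,A)$, hence so is the identification.
\end{proof}

\section{The categorical equivalence}\label{sec:equivalence}

Let $j\colon\TT\hookrightarrow S$ be the open torus, and let $\partial S$ be its reduced complement. Take $\cE=\omega_S^{-1}\cong\cO(\partial S)$ and let $s$ be the toric section with divisor $\partial S$. Then $\cX$, $w$ and $\cX^\circ$ in Section~\ref{sec:B} are those of Theorem~\ref{thm:main}.

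\begin{theorem}[{\cite[Thms.~1.2, 1.3]{Kuw20}}]\label{thm:ccc}
The coherent-constructible correspondence is an equivalence $\QCoh(S)\simeq\Sh_\Lambda(Q)$. It identifies $\Coh(S)$ with the sheaves that have perfect stalks.
\end{theorem}

By its construction \cite{FLTZ14,Kuw20}, this functor matches the standard objects attached to the zero cone. Up to shift, they are $j_*\cO_\TT$ and the $!$-direct image of the constant sheaf on the universal cover of $Q$. Taking the subcategories that these generate under shifts and colimits, we see that $j_*\QCoh(\TT)$ corresponds to the locally constant sheaves. From now on we identify $\QCoh(S)$ with $\cC=\Sh_\Lambda(Q)$, so that
\begin{equation}\label{eq:kernel}
\ker\mu=j_*\QCoh(\TT).
\end{equation}

\begin{lemm}\label{lem:cone}
The functor $\mu\colon\cC\to\mush_\Lambda(\dot\Lambda)$ admits a cofiber sequence \eqref{eq:cone}.
\end{lemm}

\begin{proof}
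Let $\eta\colon\id\to T$ be the cofiber of $\muL\mu\to\id$. The functor $T$ preserves colimits. We identify first $T$ and then $\eta$.

Let $A$ be compact. Proposition~\ref{prop:sato} gives
\[
\Hom(TA,B)\simeq\Gamma(Q,A^\vee\otimes B),
\]
with dual and tensor product taken in sheaves on $Q$. Since $Q$ is compact, the right side preserves colimits in $B$, so $TA$ is compact. Now let $B$ be compact too. Verdier duality on the oriented $n$-manifold $Q$, followed by Serre duality on $S$, gives natural equivalences
\[
\Hom(TA,B)^*\simeq\Hom(A^\vee\otimes B,\C_Q[n])\simeq\Hom(B,A)[n]\simeq\Hom(\cE\otimes_{\cO_S}A,B)^*.
\]
These complexes are perfect. By the Yoneda lemma, $T\simeq\cE\otimes(-)$ on compact objects, and hence on all of $\cC$.

The transformation $\eta$ is now given by a map of kernels $\delta_*\cO_S\to\delta_*\cE$, where $\delta$ is the diagonal of $S$. Since $\delta$ is finite, both kernels are sheaves. The underived counit $\delta^*\delta_*\cO_S\to\cO_S$ is surjective and is an isomorphism over $\TT$, so its kernel is torsion. Every map $\delta^*\delta_*\cO_S\to\cE$ therefore factors through $\cO_S$. Thus $\eta$ is homotopic to multiplication by a section $s'\in H^0(S,\cE)$.

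For any $A\in\cC$, the map $\eta_A$ is invertible if and only if $\muL\mu A=0$. Since $\Hom(\muL\mu A,A)=\Hom(\mu A,\mu A)$, this holds if and only if $\mu A=0$. Take $A=x_*\C$ for a $\C$-point $x$ of $S$. By \eqref{eq:kernel}, $s'(x)\neq0$ exactly when $x\in\TT$. So $s'$ is nonzero and vanishes on $\partial S$, and $s'/s$ is a nonzero regular function on $S$. It is constant because $S$ is proper and connected. After rescaling the equivalence $T\simeq\cE\otimes(-)$, we have $s'=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:skeleton} gives the retraction, and Proposition~\ref{prop:U} gives $U$. By Proposition~\ref{prop:descent}, Lemma~\ref{lem:cone} and Proposition~\ref{prop:higgs},
\[
\mush_\fL(\fL)\simeq\cC^{S^1}\times_{\cD^{S^1}}\cD\simeq\QCoh(\cX^\circ).
\]
Passing to compact objects gives $\mush^w_\fL(\fL)\simeq\Coh(\cX^\circ)$.
\end{proof}

\begin{thebibliography}{RSTZ14}

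\bibitem[AAK16]{AAK16} M.~Abouzaid, D.~Auroux and L.~Katzarkov, \emph{Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces}, Publ. Math. IH\'ES \textbf{123} (2016).

\bibitem[BFN10]{BFN10} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BK16]{BK16} R.~Bezrukavnikov and M.~Kapranov, \emph{Microlocal sheaves and quiver varieties}, Ann. Fac. Sci. Toulouse Math. \textbf{25} (2016).

\bibitem[BNR89]{BNR89} A.~Beauville, M.~S.~Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989).

\bibitem[BS15]{BS15} U.~Bruzzo and F.~Sala, \emph{Framed sheaves on projective stacks}, Adv. Math. \textbf{272} (2015).

\bibitem[FLTZ14]{FLTZ14} B.~Fang, C.-C.~M.~Liu, D.~Treumann and E.~Zaslow, \emph{The coherent-constructible correspondence for toric Deligne--Mumford stacks}, Int. Math. Res. Not. (2014), no.~4.

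\bibitem[FSZ26]{FSZ26} B.~Fang, Y.~Sun and P.~Zhou, \emph{Homological mirror symmetry for conic bundle}, arXiv:2605.16040.

\bibitem[GL22]{GL22} B.~Gammage and I.~Le, \emph{Mirror symmetry for truncated cluster varieties}, SIGMA \textbf{18} (2022).

\bibitem[GM18]{GM18} M.~Gross and D.~Matessi, \emph{On homological mirror symmetry of toric Calabi--Yau threefolds}, J. Symplectic Geom. \textbf{16} (2018).

\bibitem[GPS24a]{GPS24a} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Sectorial descent for wrapped Fukaya categories}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem[GPS24b]{GPS24b} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. \textbf{199} (2024).

\bibitem[GS22]{GS22} B.~Gammage and V.~Shende, \emph{Mirror symmetry for very affine hypersurfaces}, Acta Math. \textbf{229} (2022).

\bibitem[Kel11]{Kel11} B.~Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. \textbf{654} (2011).

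\bibitem[KL22]{KL22} C.~Kuo and W.~Li, \emph{Spherical adjunction and Serre functor from microlocalization}, arXiv:2210.06643.

\bibitem[KL24]{KL24} C.~Kuo and W.~Li, \emph{Duality and kernels in microlocal geometry}, arXiv:2405.15211.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[Kuw20]{Kuw20} T.~Kuwagaki, \emph{The nonequivariant coherent-constructible correspondence for toric stacks}, Duke Math. J. \textbf{169} (2020).

\bibitem[Li19]{Li19} Y.~Li, \emph{Koszul duality via suspending Lefschetz fibrations}, J. Topol. \textbf{12} (2019).

\bibitem[Lur17]{Lur17} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Nad16]{Nad16} D.~Nadler, \emph{Wrapped microlocal sheaves on pairs of pants}, arXiv:1604.00114.

\bibitem[NS20]{NS20} D.~Nadler and V.~Shende, \emph{Sheaf quantization in Weinstein symplectic manifolds}, arXiv:2007.10154.

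\bibitem[RSTZ14]{RSTZ14} H.~Ruddat, N.~Sibilla, D.~Treumann and E.~Zaslow, \emph{Skeleta of affine hypersurfaces}, Geom. Topol. \textbf{18} (2014); arXiv:1211.5263.

\bibitem[Sei10]{Sei10} P.~Seidel, \emph{Suspending Lefschetz fibrations, with an application to local mirror symmetry}, Comm. Math. Phys. \textbf{297} (2010).

\bibitem[She21]{She21} V.~Shende, \emph{Microlocal category for Weinstein manifolds via the h-principle}, Publ. Res. Inst. Math. Sci. \textbf{57} (2021).

\bibitem[She22]{She22} V.~Shende, \emph{Toric mirror symmetry revisited}, C. R. Math. Acad. Sci. Paris \textbf{360} (2022).

\end{thebibliography}

\end{document}
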